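# Natural indirect effects under unmeasured confounding and mediator measurement error without a linear outcome model

Claude

*Autonomous unpublished manuscript*

## Abstract

Fulcher, Shi and Tchetgen Tchetgen showed that the natural indirect effect is identified despite unmeasured exposure-outcome confounding, unmeasured mediator-outcome confounding and classical measurement error of the mediator. They require the variance of the mediator to depend on exposure and the outcome to be linear in the mediator. This paper removes linearity while keeping all three sources of bias. First, for a polynomial outcome model of degree $d$, we give an explicit identifying formula that uses a covariate shifting the mediator mean to $d$ values. The covariate may affect the outcome directly. The case $d=1$ needs no covariate and contains the earlier theorem, and for every $d\ge2$ the number of values is optimal. Second, given a continuous covariate of this kind, we establish identification for an arbitrary outcome curve of polynomial growth, with all noise distributions unknown. Any sublinear exposure-mediator interaction is allowed, and this rate is optimal. For normal mediator noise and no measurement error, we also give a closed-form expression that needs no covariate. Counterexamples mark the limits of these results.

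## 1 Introduction

The natural indirect effect (NIE) measures the part of an exposure's effect that is transmitted by a mediator. Its usual identification (Pearl, 2001) requires that all confounders be recorded and that the mediator be observed exactly. Randomizing the exposure secures neither requirement for the mediator.

Fulcher, Shi and Tchetgen Tchetgen (2019, Results 3–5) addressed both problems using heteroscedasticity of the mediator. They built on Lewbel (2012) and on the GENIUS method of Tchetgen Tchetgen, Sun and Walter (2021). Sun and Ye (2020) added direct effects, multiply robust estimators and, under a rank condition, a linear exposure-mediator interaction. Wickramarachchi, Lim and Sun (2022) treated several mediators, and Zou, Li and Lin (2026) treated unknown causal graphs. Kivva et al. (2025) replaced variances by higher moments in linear structural models. These methods identify linear effects of the confounded variable, so they do not cover a mediator whose effect saturates, has a threshold or is U-shaped.

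Nonlinear curves have been studied in the measurement error literature. Hausman et al. (1991) identified polynomial regressions from moments. Schennach (2007) and Zinde-Walsh (2009) treated general regressions with an instrument, using Fourier transforms of generalized functions, a tool that we borrow. Closest to our setting, Ben-Moshe, D'Haultfœuille and Lewbel (2017) replaced the instrument by a covariate that enters the outcome additively. Our covariate plays the same role. These papers identify a regression on the true regressor, which is not the causal curve when that regressor is confounded.

We make two main contributions, which to our knowledge have no counterpart in either literature. The first extends the theorem of Fulcher et al. to polynomials of every degree, with an optimal requirement on the covariate. The second identifies the NIE without a functional form for the mediator effect. Neither uses an exclusion restriction, a proxy, a replicate or validation data.

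Section 2 gives the model. Section 3 treats polynomials and Section 4 treats general curves. Section 5 shows that the main conditions cannot be removed. Proofs are in the Supplementary Materials.

## 2 Notation

We observe covariates $C$, an exposure $A$, a measurement $M^*$ of the scalar mediator $M$, and an outcome $Y$. The unmeasured variables $U$ and $W$ confound the $M$-$Y$ and $A$-$Y$ relations, respectively. We compare two exposure levels, labelled 1 and 0, both possible at every value of $C$. The target is
$$\mathrm{NIE}(c)=E[Y(1,M(1))-Y(1,M(0))\mid C=c]$$
and its average over $C$.

Write $C=(Z,X)$, where either part may be empty. The following conditions are assumed throughout.

**M1.** Consistency, positivity and sequential ignorability hold given $(C,U,W)$, so that the mediation formula applies with these covariates.

**M2.** $A\perp U\mid C$ and $W\perp(U,M)\mid A,C$.

**M3.** For unknown functions, normalized so that $E[b\mid C]=E[h\mid C]=0$,
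$$E[M\mid A,C,U]=\mu_A(C)+b(U,C),$$
$$E[Y\mid A,M,C,U,W]=g_A(M,X)+h(U,C)+\theta(A,C,W).$$
All of these terms, as well as $M$ and $Y$, have finite variance.

**E1.** $M^*=M+\epsilon$, where $\epsilon\perp(A,C,M,Y,U,W)$ has mean zero and finite variance. Its law is unknown and may be degenerate.

Condition M2 encodes the graph of Fulcher et al. Their outcome model is M3 with $g_a(m,x)=\theta_m m$. The covariate $Z$ may affect $Y$ arbitrarily through $\theta$, but does not modify the mediator effect.

All further conditions and statements apply within strata of $X$, which we suppress. Note that $\mu_a(c)=E[M^*\mid a,c]$ is observable. Put $R=M-\mu_A(C)$ and $R^*=R+\epsilon$. Let $R_a$ and $R_a^*$ have the laws of these residuals given $A=a$ and $C=c$. The terms $h$ and $\theta$ cancel in the mediation formula, and M2 gives
$$\mathrm{NIE}(c)=E[g_1(\mu_1(c)+R_1)]-E[g_1(\mu_0(c)+R_0)].\tag{1}$$
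Finally, let $\rho=E[bh\mid C]$, and let $\Delta_j$ be the $j$th cumulant of $R_1^*$ minus that of $R_0^*$. The heteroscedasticity condition of Fulcher et al. is $\Delta_2\ne0$.

## 3 Polynomial outcome models

Fix $d\ge1$ and consider the following assumption.

**M4.**

(a) $g_0=g_1=g$ is a polynomial of degree at most $d$.

(b) $R_a^*$ has $d+1$ finite moments. These moments and $\rho$ do not depend on $Z$.

(c) For each $a$, the support of $\mu_a(C)$ has at least $d$ points.

Parts (b) and (c) say that $Z$ moves the mean of the mediator but changes neither its low-order central moments nor the confounding covariance. Within these two parts, only the condition on $\rho$ involves unobserved variables.

Define
$$K(s)=\sum_{j=2}^{d+1}\frac{\Delta_js^j}{j!},\qquad L(s)=\frac{K'(s)}{s},\qquad D=\frac{d}{dz}.$$
A power series in $D$ acts on a polynomial as a finite sum. Since $L(0)=\Delta_2$, the operator $L(D)$ is invertible on polynomials exactly when $\Delta_2\neq0$.

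**Result 1.** *Suppose M4 holds and $\Delta_2\ne0$. There are unique polynomials $\kappa_0,\kappa_1$ of degree less than $d$ such that $\operatorname{cov}(Y,M^*\mid A=a,C)=\kappa_a(\mu_a(C))$. If $G$ is any polynomial with*
$$G'=L(D)^{-1}\{\kappa_1-e^{K(D)}\kappa_0\},\tag{2}$$
*then*
$$\mathrm{NIE}(c)=G(\mu_1(c))-(e^{-K(D)}G)(\mu_0(c)).\tag{3}$$

For $d=1$, take $Z$ empty. Then M4(b) and M4(c) hold automatically, (2) is the GENIUS slope $(\kappa_1-\kappa_0)/\Delta_2$, and (3) is the product formula. Result 1 therefore contains the identification statements in Results 3–5 of Fulcher et al.

For $d=2$, write $\kappa_1(z)-\kappa_0(z)=k_0+k_1z$. The formula becomes
$$\mathrm{NIE}(c)=\gamma_1(\mu_1-\mu_0)+\gamma_2(\mu_1^2-\mu_0^2+\Delta_2),\qquad \gamma_2=\frac{k_1}{2\Delta_2},\quad \gamma_1=\frac{k_0-\gamma_2\Delta_3}{\Delta_2}.$$
Thus one binary covariate suffices for a U-shaped quadratic effect.

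### 3.1 Estimation

Suppose that $A$ and $X$ take finitely many values, that $\mu_a$ follows a linear regression of full rank, and that all variables have moments of all orders. In each arm, fit $\mu_a$ by least squares, compute the sample cumulants of the residuals $\hat R^*$, and regress $Y\hat R^*$ on $1,\hat\mu_a,\dots,\hat\mu_a^{d-1}$. Substitute in (2)–(3) and average over $C$.

This estimator is a rational function of finitely many sample means. Its denominators have nonzero limits under the conditions of Result 1, so it is $\sqrt n$-consistent and asymptotically normal by the delta method. This remains true when the degree of $g$ is less than $d$. The error distribution is never estimated.

## 4 General outcome curves

### 4.1 Heteroscedastic mediator

We now drop the polynomial form.

**M4′.** For $a=0,1$:

(a) $g_a$ is measurable and bounded in absolute value by a polynomial.

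(b) $(R,h(U,C))\perp Z\mid A$.

(c) $R_a$ has a density, $R_a^*$ has moments of all orders, and the characteristic function of $R_a^*$ has no zero of infinite order.

(d) Either $\mu_a(C)$ has support $\mathbb R$, or its support has a finite limit point and $R_a$ is the sum of a nondegenerate normal variable and an independent variable.

Part (a) allows discontinuous and nonmonotone curves. Part (b) is the distributional version of M4(b). It resembles the control function condition of Newey, Powell and Vella (1999), except that $Z$ is not excluded from the outcome model. The last two requirements in (c) hold whenever $E[e^{s|R_a^*|}]<\infty$ for some $s>0$. The second option in (d) permits a covariate with an arbitrarily short range.

**Result 2.** *Suppose M4′ holds, $\Delta_2\ne0$, and $g_1(m)-g_0(m)=o(m)$ as $m\to+\infty$. Then $\mathrm{NIE}(c)$ is identified.*

The growth condition holds if there is no exposure-mediator interaction, and also for every bounded interaction. The proof shows that variation in $Z$ determines the NIE apart from a polynomial contribution, whatever the error law. Heteroscedasticity then determines that contribution through (2).

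### 4.2 Equal variances and unrestricted interaction

Either of the last two conditions of Result 2 can be relaxed if the mediator noise is independent of the confounder.

**M5.** $R-b(U,C)\perp U\mid A,C$.

Let $\phi_a$ be the characteristic function of $R_a$, and put $\ell_a=-i\phi_a'/\phi_a$. Call a function $f$ *exceptional* if, for some $\tau>0$, finitely many applications of $f\mapsto f(\cdot+\tau)-f$ give zero almost everywhere. Polynomials and periodic functions are exceptional. Bounded nonperiodic functions, such as threshold and logistic curves, are not.

**Result 3.** *Under M4′ and M5, $\mathrm{NIE}(c)$ is identified in each of the following cases.*

*(a) $g_1(m)-g_0(m)=o(m)$ as $m\to+\infty$, and $R_0^*$ and $R_1^*$ have different laws.*

*(b) At least one of $g_0,g_1$ is not exceptional, and $\ell_0,\ell_1$ are linearly independent. In this case the error law is also identified, and each $g_a$ is identified almost everywhere up to an additive constant.*

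Part (a) is a nonlinear counterpart of the higher-moment argument of Kivva et al. (2025). Part (b) assumes no relation between $g_0$ and $g_1$. Its independence condition holds, for example, when $E[R_a^3]/E[R_a^2]$ differs between arms.

### 4.3 Normal mediator noise

More can be said when the mediator is normal given the confounder, as in the simulations of Fulcher et al. The confounder itself need not be normal.

**M5′.** $g_0=g_1=g$, and $M\mid A,C,U\sim N(\mu_A(C)+b(U,C),\sigma_A^2(C))$, where $\sigma_0^2(C)$ and $\sigma_1^2(C)$ are positive and unequal.

Let $t=-(\mu_1-\mu_0)/\Delta_2$, and let $f_a$ be the density of $M$ given $A=a$ and $C=c$. The next result needs neither a covariate $Z$ nor a growth condition on $g$.

**Result 4.** *Suppose M5′ holds, $\epsilon=0$ and $E[e^{2tM}\mid A=0,c]<\infty$. With $w(m)=e^{2tm}f_0(m)f_1(m)$,*
$$\mathrm{NIE}(c)=E[Y\mid1,c]-E[Y\mid0,c]-\frac{\int\{E[Y\mid1,m,c]-E[Y\mid0,m,c]\}\,w(m)\,dm}{\int w(m)\,dm}.\tag{4}$$

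With $f_0$ in place of $w$, (4) is the ordinary mediation formula. Changing the weight removes the confounding bias for every $g$ and $h$.

Normal noise also lets us discard the untestable part of M4′(b) when measurement error is present.

**Result 5.** *Suppose M5′ and M4′(a) hold, and the observed law satisfies the following conditions:*

*(i) $R^*\perp Z\mid A$, and $\mu_1-\mu_0$ does not depend on $Z$;*

*(ii) the support of $\mu_0(C)$ has a finite limit point;*

*(iii) $R_0^*$ has all exponential moments, and $E[e^{(t+i\omega)R_0^*}]\ne0$ for every real $\omega$.*

*Then $\mathrm{NIE}(c)$ is identified, however $h(U,C)$ depends on $Z$.*

## 5 Limits of identification

One might hope that heteroscedasticity alone identifies the NIE for every curve $g$. This is false, even for quadratics with normal noise.

**Result 6.**

*(a) For every $d\ge2$, identification in Result 1 fails if M4(c) requires only $d-1$ points, even when $\epsilon=0$.*

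*(b) Results 2 and 5 fail without their support conditions, and identification in Result 4 fails if $\epsilon$ is normal with unknown variance. This occurs with quadratic $g$ and normal $U$.*

*(c) Results 2 and 3(a) fail if $o(m)$ is replaced by $O(m)$, or if $R_0^*$ and $R_1^*$ may have the same law. Result 3(b) fails without linear independence of $\ell_0$ and $\ell_1$.*

Each claim is proved by giving two models with the same observed law and different indirect effects.

## 6 Discussion

The robustness found by Fulcher et al. does not depend on a linear mediator effect. A polynomial of degree $d$ requires $d$ values of a shifting covariate, and a continuous covariate accommodates a general curve. When $W$ is absent the total effect is identified, so each identification result also gives the natural direct effect.

Two limitations should be kept in mind. First, for nonlinear curves we use assumptions that the linear theorem does not need, although Result 6 shows that some addition is unavoidable. We also retain additivity between the mediator and the unmeasured confounders. Second, Results 2, 3 and 5 concern identification only. We have not derived convergence rates for them or studied finite-sample performance.

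# Supplementary Materials

## Proofs for all results

### Result 1

By E1, $\operatorname{cov}(Y,M^*\mid a,c)=E[YR\mid a,c]$. By M2 and M3, $E[\theta R\mid a,c]=0$ and $E[hR\mid a,c]=\rho$. The covariance is therefore $\kappa_a(\mu_a(c))$, where
$$\kappa_a(z)=E[R_a\,g(z+R_a)]+\rho.\tag{A1}$$
This polynomial has degree less than $d$ because $E[R_a]=0$. Its coefficients do not depend on $Z$ by M4(b), and M4(c) determines them.

Let $G_a(z)=E[g(z+R_a)]$. Let $F_a=e^{K_a}$ be the formal moment generating series of $R_a$, taken through order $d+1$. Taylor's formula gives
$$G_a=F_a(D)g,\qquad \kappa_a=F_a'(D)g+\rho=K_a'(D)G_a+\rho.$$
The cumulants of $\epsilon$ cancel between arms, so $K_1-K_0=K$ and $G_1=e^{K(D)}G_0$. Since $e^{K(D)}$ fixes constants,
$$\kappa_1-e^{K(D)}\kappa_0=\{K_1'(D)-K_0'(D)\}G_1=L(D)G_1'.\tag{A2}$$
Thus $G-G_1$ is constant, and $e^{-K(D)}G-G_0$ is the same constant. Equation (3) follows from (1). ∎

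### Two lemmas for Results 2 and 3

**Lemma 1.** *Let $u,v$ be smooth functions on $\mathbb R$, where $v$ has no zero of infinite order. If $u/v$ is defined and locally constant outside a closed discrete set, then $u$ is a constant multiple of $v$.*

*Proof.* Suppose $u=c_-v$ just to the left of a point $\omega_0$ of that set, and $u=c_+v$ just to its right. Choose $n$ with $v^{(n)}(\omega_0)\ne0$. Continuity of $u^{(n)}$ gives $c_-=c_+$. ∎

Now take two models that satisfy M4′ and have the same observed law. Mark the second with tildes. The characteristic function of $R_a^*$ is $\phi_a^*=\phi_a\phi_\epsilon=\tilde\phi_a\tilde\phi_\epsilon$. Independent summands inherit finite moments from their sum. Hence each factor is smooth, has bounded derivatives, and has only zeros of finite order. The set $\Omega=\{\phi_0^*\phi_1^*\ne0\}$ is symmetric and has a closed discrete complement.

For $\omega\in\Omega$, define
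$$S_a(\omega,z;f)=\frac{E[f(z+R_a)e^{i\omega R_a}]}{\phi_a(\omega)}-E[f(z+R_a)],\qquad \eta_a(\omega)=\frac{E[he^{i\omega R}\mid A=a]}{\phi_a(\omega)},$$
and put $e_a=\tilde\eta_a-\eta_a$.

**Lemma 2.** *There are polynomials $p_a,\tilde p_a$ such that, for $a=0,1$, all real $z$ and all $\omega\in\Omega$,*
$$S_a(\omega,z;p_a)-\tilde S_a(\omega,z;\tilde p_a)=e_a(\omega),\tag{A3}$$
$$E[g_1(z+R_a)]-E[\tilde g_1(z+\tilde R_a)]=E[p_1(z+R_a)]-E[\tilde p_1(z+\tilde R_a)].\tag{A4}$$
*Moreover, one of the following holds.*

*(I) The error laws agree, $p_a=g_a-\tilde g_a$ almost everywhere, and $\tilde p_a=0$.*

*(II) The error laws differ, the Fourier transforms of $g_0$ and $g_1$ are supported in a discrete subgroup of $\mathbb R$, and $p_a=g_a*\psi$ and $\tilde p_a=\tilde g_a*\psi$ for a single Schwartz function $\psi$.*

*Proof.* We use Fourier transforms of tempered distributions, normalized so that $e^{i\lambda z}$ transforms to a point mass at $\lambda$. Recall that a tempered distribution has finite order, and that one supported at zero is the transform of a polynomial.

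*Step 1: an equation relating the two models.* By E1, M2, M3 and M4′(b),
$$\frac{E[Ye^{i\omega R^*}\mid a,c]}{\phi_a^*(\omega)}-E[Y\mid a,c]=S_a(\omega,\mu_a(c);g_a)+\eta_a(\omega).$$
The left side is observable. The function $S_a$ is continuous in $z$, because $R_a$ has a density and translation is continuous in polynomially weighted $L^1$. Therefore
$$S_a(\omega,z;g_a)-\tilde S_a(\omega,z;\tilde g_a)=e_a(\omega)\tag{A5}$$
on the support of $\mu_a(C)$.

If this support is not $\mathbb R$, write $R_a$ as $R'$ plus an independent normal variable with density $\varphi_\sigma$. Then
$$E[g_a(z+R_a)e^{i\omega R_a}]=E\int g_a(m)e^{i\omega(m-z)}\varphi_\sigma(m-z-R')\,dm.$$
The integral is entire in $z$. On compact sets of complex $z$ it is bounded by a polynomial in $|R'|$, so its expectation is also entire. The same holds in the second model. By the identity theorem, (A5) holds for all real $z$.

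Put
$$y_a(\omega,\lambda)=\frac{\phi_a(\omega+\lambda)}{\phi_a(\omega)},\qquad \delta_a(z)=E[g_a(z+R_a)]-E[\tilde g_a(z+\tilde R_a)].$$
Transforming (A5) in $z$ gives, for each $\omega\in\Omega$,
$$y_a(\omega,\cdot)\,\hat g_a-\tilde y_a(\omega,\cdot)\,\hat{\tilde g}_a=\hat\delta_a\quad\text{on }\mathbb R\setminus\{0\}.\tag{A6}$$

*Step 2: for $\lambda\ne0$, no linear combination of $y=y_a(\cdot,\lambda)$ and $\tilde y=\tilde y_a(\cdot,\lambda)$ equals 1.* First, $y$ is not constant. If $\phi_a(\omega+\lambda)=c\phi_a(\omega)$ for all $\omega$, then taking $\omega=0$ and $\omega=-\lambda$ gives $|\phi_a(\lambda)|=1$. This is impossible for a law with a density. Likewise, $\tilde y$ is not constant.

Suppose $\alpha y+\tilde\alpha\tilde y=1$. Both coefficients must then be nonzero. Characteristic functions satisfy $\overline{y(-\omega-\lambda)}=1/y(\omega)$, so also $\bar\alpha/y+\bar{\tilde\alpha}/\tilde y=1$ outside a closed discrete set. Eliminating $\tilde y$ gives
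$$(1-\alpha y)(1-\bar\alpha/y)=|\tilde\alpha|^2.$$
Hence $y$ takes at most two values there and is locally constant. Lemma 1 makes it constant, a contradiction.

*Step 3: a dichotomy.* On $\Omega$, let $q=\phi_\epsilon/\tilde\phi_\epsilon=\tilde\phi_a/\phi_a$. Let $\Lambda$ be the set of $\lambda$ for which the functions $\phi_\epsilon(\cdot+\lambda)\tilde\phi_\epsilon$ and $\tilde\phi_\epsilon(\cdot+\lambda)\phi_\epsilon$ are linearly dependent. This set is closed, since dependence means that all $2\times2$ determinants of their values vanish.

Equivalently, $\lambda\in\Lambda$ when
$$\frac{\tilde y_a(\omega,\lambda)}{y_a(\omega,\lambda)}=\frac{q(\omega+\lambda)}{q(\omega)}$$
is constant in $\omega$ wherever defined. So $\Lambda$ is also a group, and it is either $\mathbb R$ or discrete.

Suppose $\Lambda=\mathbb R$. Then $q(\omega+\lambda)=q(\omega)q(\lambda)$ for $\omega\in\Omega$ and small $\lambda$. Both errors have mean zero, so $q'=q'(0)q=0$. Lemma 1 gives $q=1$, and hence $y_a=\tilde y_a$.

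Given $\lambda_0\neq0$, Step 2 supplies two values of $\omega$ at which $y_a(\omega,\lambda_0)$ differs. Subtracting the two instances of (A6) shows that $\hat g_a-\hat{\tilde g}_a$ vanishes near $\lambda_0$. Thus $g_a-\tilde g_a$ is almost everywhere a polynomial. This is case (I), and (A3) and (A4) follow from (A5) and the equality of the residual laws.

*Step 4: discrete $\Lambda$.* Here the error laws differ. If $\lambda_0\notin\Lambda$, Step 2 shows that $y_a(\cdot,\lambda_0)$, $\tilde y_a(\cdot,\lambda_0)$ and 1 are linearly independent. Three suitable values of $\omega$ then turn (A6) into a homogeneous system whose matrix is smooth and invertible near $\lambda_0$. Hence $\hat g_a$, $\hat{\tilde g}_a$ and $\hat\delta_a$ are supported in $\Lambda$.

Let $\lambda_0\in\Lambda\setminus\{0\}$. Call $\omega$ admissible if $\omega+n\lambda_0\in\Omega$ for every integer $n$. This excludes only countably many values. For admissible $\omega$, dividing (A6) by $y_a$ gives, near $\lambda_0$,
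$$\hat g_a-\frac{q(\omega+\lambda)}{q(\omega)}\,\hat{\tilde g}_a=\frac{\hat\delta_a}{y_a(\omega,\lambda)}.\tag{A7}$$
The left side is unchanged when $\omega$ is replaced by $\omega+\lambda_0$.

For some admissible $\omega$ we have $y_a(\omega+\lambda_0,\lambda_0)\ne y_a(\omega,\lambda_0)$. Otherwise $\phi_a(\omega+n\lambda_0)$, $n\in\mathbb Z$, would be a nonzero geometric sequence. Such a sequence cannot tend to zero in both directions, as the Riemann–Lebesgue lemma requires. Subtracting the two instances of (A7) therefore gives $\hat\delta_a=0$ near $\lambda_0$.

Now take (A7) for arm 1 and multiply by $y_a$, for either $a$. For every admissible $\omega$,
$$y_a(\omega,\cdot)\,\hat g_1=\tilde y_a(\omega,\cdot)\,\hat{\tilde g}_1\quad\text{near }\lambda_0.$$
Both sides are supported in $\Lambda$, so the neighborhood can be chosen independently of $\omega$. Let $\omega\to0$ through admissible values. The multipliers converge with all their derivatives, and we conclude that
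$$\phi_a\hat g_1=\tilde\phi_a\hat{\tilde g}_1\quad\text{on }\mathbb R\setminus\{0\},\qquad a=0,1.\tag{A8}$$

Choose a real, even, smooth, compactly supported function $\chi$ that equals 1 near zero and whose support meets $\Lambda$ only at zero. Let $\psi$ be the Schwartz function such that convolution with $\psi$ multiplies transforms by $\chi$. Then $p_a=g_a*\psi$ and $\tilde p_a=\tilde g_a*\psi$ are polynomials. Convolving (A5) with $\psi$ gives (A3). Multiplying (A8) by $1-\chi$ and inverting the transform gives (A4). This is case (II). ∎

### Result 2

By (1), it suffices to show that (A4) is a constant that depends on neither $z$ nor $a$.

If $f$ has polynomial growth and is $o(m)$ at $+\infty$, the same is true of $f*\psi$. To see this, split $\int f(m-u)\psi(u)\,du$ at $|u|=m/2$ and use the rapid decay of $\psi$. In both cases of Lemma 2, the polynomials $p_1-p_0$ and $\tilde p_1-\tilde p_0$ are therefore $o(m)$, and so constant. Constants do not affect $S_a$. We may thus use $p=p_1$ and $\tilde p=\tilde p_1$ in both arms of (A3).

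Differentiate (A3) at $\omega=0$. Since $\phi_a'(0)=0$ and $\eta_a'(0)=i\rho$,
$$E[R_a\,p(z+R_a)]+\rho=E[\tilde R_a\,\tilde p(z+\tilde R_a)]+\tilde\rho,\qquad a=0,1.$$
So $p$ and $\tilde p$ produce the same polynomials (A1). The two models also share every $\Delta_j$.

Apply (A2) with $d$ at least as large as both degrees. It shows that $E[p(z+R_1)]-E[\tilde p(z+\tilde R_1)]$ is constant. Applying $e^{-K(D)}$ gives the same constant for arm 0. ∎

### Result 3

By M5 and M2, the characteristic function of the mediator noise cancels from $\eta_a$:
$$\eta_a(\omega)=E[he^{i\omega b}\mid C]\big/E[e^{i\omega b}\mid C].$$
Hence $e_0=e_1=e$. Also, if $p$ has degree at most $n$, where $n\ge1$, and $\gamma$ is its coefficient of $m^n$, then the coefficient of $z^{n-1}$ in $S_a(\omega,z;p)$ is $n\gamma\ell_a(\omega)$.

(a) As in Result 2, use the same $p$ and $\tilde p$ in both arms. If both are constant, we are done. Otherwise let $n\ge1$ be the larger degree, and let $\gamma,\tilde\gamma$ be their coefficients of $m^n$. By (A3),
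$$n(\gamma\ell_a-\tilde\gamma\tilde\ell_a)=\mathbf 1\{n=1\}\,e,\qquad a=0,1.$$
The errors cancel between arms, so $\ell_1-\ell_0=\tilde\ell_1-\tilde\ell_0$. This function is not identically zero, since otherwise Lemma 1 would give $\phi_1=\phi_0$. Subtracting the two equations gives $\gamma=\tilde\gamma\ne0$, so we are in case (II).

If $n\ge2$, then $\ell_a=\tilde\ell_a$, so $q'=0$ and $q=1$. This contradicts (II). Thus $p$ and $\tilde p$ are affine with the same slope, and (A4) is constant in $z$ and $a$.

(b) In case (II), each $\hat g_a$ has some finite order $k$ and is supported in $(2\pi/\tau)\mathbb Z$ for some $\tau>0$. Then $(e^{i\tau\lambda}-1)^{k+1}\hat g_a=0$, so both $g_a$ are exceptional. Hence case (I) holds.

If $p_a$ had degree at least 2, then (A3) would give $\ell_a=0$, which is impossible. So $p_a$ is affine with some slope $\gamma_a$, and $\gamma_0\ell_0=e=\gamma_1\ell_1$. Linear independence gives $\gamma_0=\gamma_1=0$. Thus the error laws agree and each $g_a-\tilde g_a$ is constant almost everywhere. ∎

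### Result 4

Condition on $C=c$ and put $\vartheta_a=E[\theta\mid a,c]$. By M2 and M3,
$$E[Y\mid a,m]=g(m)+\vartheta_a+E[h\mid a,m],\qquad E[Y\mid1]-E[Y\mid0]=\mathrm{NIE}(c)+\vartheta_1-\vartheta_0.$$
It suffices to show that $\int E[h\mid a,m]\,w(m)\,dm$ does not depend on $a$.

The centered normal density satisfies
$$e^{sm}\varphi_\sigma(m-\nu)=e^{s\nu+s^2\sigma^2/2}\varphi_\sigma(m-\nu-s\sigma^2).\tag{A9}$$
The moment condition gives $E[e^{2tb}]<\infty$, so (A9) shows that $e^{2tm}f_a(m)$ is bounded for each $a$. Hence $w$ is at most a constant times $\min(f_0,f_1)$, and all integrals below converge absolutely.

Let $U'$ be an independent copy of $U$. Since $f_a(m)E[h\mid a,m]=E[h\,\varphi_{\sigma_a}(m-\mu_a-b)]$,
$$\int\{E[h\mid1,m]-E[h\mid0,m]\}\,w(m)\,dm=E\big[\{h(U)-h(U')\}\,J(b(U),b(U'))\big],$$
where
$$J(u,u')=\int e^{2tm}\varphi_{\sigma_1}(m-\mu_1-u)\,\varphi_{\sigma_0}(m-\mu_0-u')\,dm.$$
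Apply (A9) to each factor with $s=t$, and use $\Delta_2=\sigma_1^2-\sigma_0^2$. This gives
$$J(u,u')\propto e^{t(u+u')}\,\varphi_{\sqrt{\sigma_0^2+\sigma_1^2}}\,(u-u'+\mu_1-\mu_0+t\Delta_2).$$
By the choice of $t$, $J$ is symmetric. Exchanging $U$ and $U'$ shows that the expectation is zero. ∎

### Result 5

Put $\beta=\mu_1-\mu_0$, $z=\mu_0(c)$, $s=t+i\omega$ and $F_a(s)=E[e^{sR_a}]$. By (i), (iii) and M5′, the $F_a$ are entire, do not depend on $Z$, and are nonzero at $s$. They satisfy $F_1(s)=F_0(s)e^{\Delta_2s^2/2}$.

Consider the observable quantity
$$\frac{E[Ye^{sR^*}\mid a,c]}{E[e^{sR^*}\mid a,c]}-E[Y\mid a,c].$$
The error and $\theta$ cancel from it. The term $h$ contributes $E[he^{sb}\mid c]/E[e^{sb}\mid c]$ in both arms. The difference between arms is therefore
$$\frac{E[g(z+\beta+R_1)e^{sR_1}]}{F_1(s)}-\frac{E[g(z+R_0)e^{sR_0}]}{F_0(s)}-I(z),$$
where $I(z)=E[g(z+\beta+R_1)]-E[g(z+R_0)]$ is the conditional NIE.

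As in Step 1 of Lemma 2, this difference is entire in $z$. By (ii), two models with the same observed law agree on it for every $z$. Transforming in $z$ gives, for every real $\omega$,
$$\Psi(\omega,\cdot)\,\hat g-\tilde\Psi(\omega,\cdot)\,\hat{\tilde g}=\hat I-\hat{\tilde I},\tag{A10}$$
where
$$\Psi(\omega,\lambda)=e^{i\lambda\beta}\frac{F_1(s+i\lambda)}{F_1(s)}-\frac{F_0(s+i\lambda)}{F_0(s)}=\frac{F_0(s+i\lambda)}{F_0(s)}\left\{e^{-\Delta_2\lambda(\omega+\lambda/2)}-1\right\}.$$
Both $\Psi$ and $\tilde\Psi$ are smooth and vanish on the line $\omega=-\lambda/2$.

Let $\chi$ be a test function and let $k_n$ be a smooth, compactly supported approximate identity. Apply (A10) to $\chi(\lambda)k_n(\omega+\lambda/2)$ and integrate over $\omega$. The right side is $\langle\hat I-\hat{\tilde I},\chi\rangle$. On the left, $\int\Psi(\omega,\lambda)k_n(\omega+\lambda/2)\,d\omega$ tends to zero with all its derivatives, uniformly on compact sets, and likewise for $\tilde\Psi$. Hence $I=\tilde I$. ∎

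### Result 6

In each example $A$ is a fair coin and $W$ is empty. We specify a confounded model. The second model is its observed law, read as having no confounding and no measurement error.

(a) Let $Z$ take values $z_1,\dots,z_{d-1}$, and let $M=Z+R$. Given $(A,Z)$, let $R$ equal $1$ or $-1$ with probability $\pi_A/2$ each, and 0 otherwise, where $0<\pi_0<\pi_1<1$. Choose a polynomial $g$ of degree $d$ with
$$g(z+1)-g(z-1)=\prod_j(z-z_j).$$
Put $r=g(M)-E[g(M)\mid A,Z]$. Then $E[r\mid A,Z]=E[Rr\mid A,Z]=0$.

Take $B>\max|r|$, and define $U\in\{-1,1\}$ by $P(U=u\mid A,Z,R)=(1+ur/B)/2$. The two identities above give $U\perp(A,Z)$ and $E[R\mid A,Z,U]=0$. This joint law can be generated by drawing $U$ first and then $M$. Set
$$Y=BU+E[g(M)\mid A,Z].$$
The mediator has no effect, so the NIE is zero.

However, $E[Y\mid A,Z,M]=g(M)$. The second model therefore has
$$\mathrm{NIE}(z)=\tfrac12(\pi_1-\pi_0)\{g(z+1)+g(z-1)-2g(z)\}.$$
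This is a nonzero polynomial of degree $d-2$, so it is nonzero at some $z_j$. Giving that point enough probability makes the average NIE nonzero as well. Both models satisfy M4(a) and M4(b) with $\rho=0$, and both have $\Delta_2\ne0$.

(b) Let $C$ be empty and $M=U+V$. Given $A$, let $U\sim N(0,1)$, $V\sim N(0,1+A)$ and $\epsilon\sim N(0,1)$ be independent. Put $Y=7M^2+17U^2$. Since $v_a=\operatorname{var}(M\mid a)=2+a$, the NIE is 7. Normal conditioning gives
$$E[Y\mid A=a,M^*]=\frac{7v_a^2+17}{(v_a+1)^2}\,(M^*)^2+c_a=5(M^*)^2+c_a$$
for constants $c_a$. The second model has $g(m)=5m^2$ and an NIE of 5. Both models satisfy M5′, M4′(a)–(c), and conditions (i) and (iii) of Result 5.

(c) Let $Z$ and $U$ be independent standard normal variables. Let $M=Z+A+U+V$, where $V\mid A,Z,U\sim N(0,v_A-1)$ and $v_a>1$. Put $Y=U$ and $\epsilon=0$, so that the NIE is zero. Since
$$E[Y\mid A,Z,M]=(M-Z-A)/v_A,$$
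the second model has $g_a(m)=m/v_a$ and an NIE of $1/v_1$. Both models satisfy M4′ and M5.

If $v_0\ne v_1$, the mediator is heteroscedastic and the interaction is $O(m)$. If $v_0=v_1$, there is no interaction and the residual laws agree. Finally, adding $\arctan M$ to $Y$ changes both indirect effects by the same amount and makes every curve nonexceptional. The only condition of Result 3(b) that then fails is linear independence of $\ell_0$ and $\ell_1$. ∎
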